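\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_T}
\newcommand{\E}{\mathcal{M}_T^{\mathrm{erg}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CB}{\mathit{CB}(\R^d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qstn}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The Rotation Set Map as a Trivial Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
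Let $(X,T)$ be a non-uniquely ergodic topological dynamical system, let $d\geq 2$, and let $R$ be the map sending a potential $F\in C(X,\R^d)$ to its rotation set. Pavez-Molina proved that $R$ is open and surjective when periodic measures are dense. We prove that $R$ is open if and only if ergodic measures are dense. In that case $R$ maps every open ball onto the open ball of the same radius, and it is a trivial bundle with fibre $\ell^2$. We also show that, for every system, a generic potential has exactly one invariant measure over each boundary point of its rotation set. This answers a question of Pavez-Molina. When ergodic measures are dense, we determine the convex bodies that can be realized with this uniqueness property.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous self-map $T$ of a compact metric space $X$. Write $\M$ for the space of invariant Borel probability measures with the weak-$\star$ topology, and $\E$ for the subspace of ergodic ones. The \emph{rotation set} of a \emph{potential} $F\in C(X,\R^d)$ is
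$$
R(F)=\left\{\int F\dd\mu:\mu\in\M\right\}.
$$
It belongs to the space $\CB$ of \emph{convex bodies}, meaning non-empty compact convex subsets of $\R^d$. We study the map
$$
R:(C(X,\R^d),\norm{\cdot}_\infty)\to(\CB,d_H),
$$
where $d_H$ is the Hausdorff distance.

Rotation sets are closely tied to ergodic optimization, since the measures that maximize the integral of $u\cdot F$ are those lying over the face of $R(F)$ with outer normal $u$; see \cite{B}. For subshifts of finite type, locally constant potentials give polytopes (Ziemian \cite{Zi}), whereas continuous potentials give all convex bodies (Kucherenko and Wolf \cite{KW}). Recently Hou, Lin and Tian \cite{HLT} showed that on a non-trivial transitive two-sided subshift of finite type the entropy spectrum can be prescribed together with the rotation set. These results describe the range of $R$.

The closest earlier work is that of Pavez-Molina \cite{PM}, who studied perturbations. He proved that if $T$ is not uniquely ergodic and periodic measures are dense in $\M$, then $R$ is open and surjective. His proof realizes a body $K$ by a potential at distance at most $122\,d_H(R(F),K)$ from a given $F$. He deduced that for such systems the generic rotation set is strictly convex with $C^1$ boundary. As usual, a property is \emph{generic} if it holds on a residual set.

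Our main theorem gives the exact hypothesis for openness and the optimal constant, and it identifies the map $R$ up to homeomorphism.

\begin{thm}\label{main}
Let $(X,T)$ be non-uniquely ergodic and let $d\geq2$. The following are equivalent.
\begin{enumerate}
\item\label{m1} $\E$ is dense in $\M$.
\item\label{m2} For every $\eta>0$ there is a continuous map $\Lambda:C(X,\R^d)\times\CB\to C(X,\R^d)$ such that, for all $F$ and $K$,
$$
R(\Lambda(F,K))=K,\qquad \norm{\Lambda(F,K)-F}_\infty\leq(1+\eta)\,d_H(R(F),K).
$$
\item\label{m3} For all $F$ and $r>0$, the map $R$ sends the open ball $B_r(F)$ onto the open ball $B_r(R(F))$.
\item\label{m4} There is a homeomorphism $C(X,\R^d)\to\CB\times\ell^2$ whose first coordinate is $R$.
\item\label{m5} $R$ is open.
\item\label{m6} For generic $F$, the body $R(F)$ is strictly convex with $C^1$ boundary.
\item\label{m7} For a dense set of $F$, the body $R(F)$ is strictly convex.
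\end{enumerate}
\end{thm}

Condition \eqref{m3} says that $\dist(F,R^{-1}(K))=d_H(R(F),K)$. This distance need not be attained, so $\eta=0$ cannot be allowed in \eqref{m2}; see Proposition \ref{sharp}. By \eqref{m4}, the potentials with any given rotation set form a topological copy of Hilbert space.

Condition \eqref{m1} says that $\M$ is the Poulsen simplex \cite{LOS}. It is strictly weaker than density of periodic measures. Indeed, every metrizable Choquet simplex is the simplex of invariant measures of a minimal subshift \cite{D}, so \eqref{m1} holds for some systems without periodic points.

Following \cite{PM}, a potential $F$ has the \emph{uniqueness property} if every point of $\partial R(F)$ is the integral of $F$ for only one invariant measure. Question 5.1 of \cite{PM} asks whether this property is generic. We show that it is, with no assumption on the dynamics. Using Theorem \ref{main}, we also settle the question inside the fibres of $R$. By a \emph{face} of a body we mean its intersection with a supporting hyperplane.

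\begin{thm}\label{unique}
Let $(X,T)$ be a topological dynamical system and let $d\geq1$.
\begin{enumerate}
\item[(a)] A generic $F\in C(X,\R^d)$ has the uniqueness property.
\item[(b)] Suppose that $T$ is not uniquely ergodic and $\E$ is dense. Let $K\in\CB$ have non-empty interior. If all faces of $K$ are simplices, then a generic element of $R^{-1}(K)$ has the uniqueness property. Otherwise no element of $R^{-1}(K)$ has it.
\end{enumerate}
\end{thm}

The condition on the faces holds for all strictly convex bodies, and it is automatic when $d=2$. The two theorems have the following consequence, which may be compared with Israel's theorem \cite{I} that generic finite-dimensional spaces of long-range interactions show no phase coexistence.

\begin{coro}
Suppose that $T$ is not uniquely ergodic, $\E$ is dense and $d\geq2$. For generic $F$, each function $u\cdot F$ with $u\in\mathbb{S}^{d-1}$ has a unique maximizing measure $\mu_u$, and $u\mapsto\mu_u$ is an embedding of $\mathbb{S}^{d-1}$.
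\end{coro}

\begin{proof}
Strict convexity and the uniqueness property make $\mu_u$ unique. The map $u\mapsto\mu_u$ is injective because $\partial R(F)$ is $C^1$, and continuous because its graph is closed.
\end{proof}

Finally, two of the conclusions of \cite{PM} need less than density of ergodic measures. Their exact hypotheses are as follows.

\begin{thm}\label{other}
Let $(X,T)$ be a topological dynamical system and let $d\geq2$.
\begin{enumerate}
\item[(a)] $R$ is surjective if and only if $\E$ is uncountable.
\item[(b)] $R(F)$ has $C^1$ boundary for generic $F$ if and only if $\E$ has no isolated points.
\end{enumerate}
\end{thm}

Sufficiency in (a) can also be obtained by the method of \cite{HLT}, which extends maps from a compact set of ergodic measures by Lazar's selection theorem \cite{L}. We include a short direct proof.

\section{Preliminaries}

We write $\CC=C(X,\R^d)$, and $D$ denotes the closed Euclidean unit ball of $\R^d$. We fix a metric on $\M$ inducing its topology. A potential $F$ defines a continuous affine map $\wh F(\mu)=\int F\dd\mu$ from $\M$ onto $R(F)$. Clearly
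\begin{equation}\label{lip}
d_H(R(F),R(G))\leq\norm{F-G}_\infty .
\end{equation}
Every extreme point $v$ of $R(F)$ is the image of an ergodic measure, namely of any extreme point of $\wh F^{-1}(v)$.

Boundaries are always taken in $\R^d$. A body is \emph{strictly convex} if all its boundary points are extreme. It is \emph{smooth} if it has exactly one outer unit normal at each boundary point. Smooth bodies are those with non-empty interior and $C^1$ boundary, and this is the meaning of ``$C^1$ boundary'' above. By a theorem of Klee, the smooth strictly convex bodies are residual in $\CB$. See \cite[Sections 2.2 and 2.7]{S} for these facts.

Let $A_nF=\frac1n\sum_{j=0}^{n-1}F\circ T^j$, so that $\wh{A_nF}=\wh F$. The next lemma is standard; it is the approximate Ma\~n\'e lemma of \cite[Lemma 3.1]{PM}.

\begin{lemma}\label{mane}
For every $F\in\CC$ we have $\max_{x\in X}\dist(A_nF(x),R(F))\to0$ as $n\to\infty$.
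\end{lemma}

\begin{proof}
For any points $x_n$, the vector $A_nF(x_n)$ is the integral of $F$ with respect to $\frac1n\sum_{j<n}\delta_{T^jx_n}$, and all accumulation points of these measures are invariant.
\end{proof}

\begin{lemma}\label{represent}
Let $a:\M\to\R^d$ be continuous and affine, with $\norm{a-\wh F}_\infty<\delta$. Then $a=\wh G$ for some $G\in\CC$ with $\norm{G-F}_\infty<\delta$.
\end{lemma}

\begin{proof}
Every continuous affine real function on $\M$ equals $\wh f$ for some $f\in C(X)$ \cite[Proposition 6]{Ph}. Hence $a-\wh F=\wh H$ for some $H\in\CC$. By Lemma \ref{mane}, $G=F+A_nH$ works for large $n$.
\end{proof}

\section{Approximate Interpolation Lemma}

The following lemma moves the integrals with respect to finitely many ergodic measures while confining the rotation set. It holds for every system. It is an elementary relative of Lazar's theorem \cite{L}. The proof combines the two perturbations used in \cite[Section 4]{PM}, with compact sets of large measure in place of periodic orbits.

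\begin{lemma}\label{interp}
Let $F\in\CC$, $L\in\CB$ and $r>0$ satisfy $\dist(v,L)<r$ for all $v\in R(F)$. Let $\mu_1,\dots,\mu_m$ be distinct ergodic measures, and let $y_1,\dots,y_m\in L$ satisfy $\norm{\wh F(\mu_j)-y_j}<r$. Then for every $\eps>0$ there is $G\in\CC$ with
$$
\norm{G-F}_\infty<r,\qquad R(G)\subset L,\qquad \norm{\wh G(\mu_j)-y_j}<\eps\quad(1\leq j\leq m).
$$
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ with $\theta\diam L<\eps$. By Lemma \ref{mane} and Birkhoff's theorem, for large $n$ the potential $H=A_nF$ has two properties:
\begin{itemize}
\item $\dist(H(x),L)<r$ for all $x\in X$;
\item the open sets $V_j=\{x:\norm{H(x)-y_j}<r\}$ satisfy $\mu_j(V_j)>1-\theta$.
\end{itemize}
The $\mu_j$ are regular and mutually singular, so there are pairwise disjoint compact sets $C_j\subset V_j$ with $\mu_j(C_j)>1-\theta$. Choose continuous functions $\rho_j:X\to[0,1]$ with pairwise disjoint supports, such that $\rho_j=1$ on $C_j$ and $\rho_j=0$ outside $V_j$. Let $P_L$ be the nearest point projection onto $L$, and put
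$$
\widetilde G=\sum_j\rho_j\,y_j+\Big(1-\sum_j\rho_j\Big)P_L\circ H .
$$
Each value $\widetilde G(x)$ is a convex combination of points of $L$ at distance less than $r$ from $H(x)$. Thus $\widetilde G(X)\subset L$ and $\norm{\widetilde G-H}_\infty<r$. Since $\widetilde G=y_j$ on $C_j$, its $\mu_j$-integral is within $\theta\diam L$ of $y_j$. The potential $G=\widetilde G+F-H$ has the same integrals as $\widetilde G$, and $G-F=\widetilde G-H$.
\end{proof}

\section{Proof of the main result}

Up to and including Lemma \ref{absorb}, we assume that $T$ is not uniquely ergodic and that $\E$ is dense. Then $\M$ has no isolated points, so each of its non-empty open subsets contains infinitely many ergodic measures.

We first solve the equation $R(G)=K$ approximately, with continuous dependence on a parameter. The approximate solutions do not form a convex set, so they cannot simply be averaged. We recover convexity by deciding in advance which ergodic measures are to be sent near which points of $K$.

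\begin{lemma}\label{approx}
Let $Z$ be a separable metric space. Let $z\mapsto F_z\in\CC$, $z\mapsto K_z\in\CB$ and $\eps:Z\to(0,\infty)$ be continuous. Then there is a continuous map $z\mapsto G_z\in\CC$ with
$$
\norm{G_z-F_z}_\infty<d_H(R(F_z),K_z)+\eps(z),\qquad d_H(R(G_z),K_z)<\eps(z).
$$
\end{lemma}

\begin{proof}
Put $r(z)=d_H(R(F_z),K_z)+\eps(z)$. Given $z_0\in Z$, choose a finite set $Y\subset K_{z_0}$ with $d_H(Y,K_{z_0})<\eps(z_0)/2$. For $y\in Y$ the set
$$
O_y=\{\mu\in\M:\norm{\wh F_{z_0}(\mu)-y}<r(z_0)-\eps(z_0)/2\}
$$
is open and non-empty. For all $z$ in some open neighbourhood $U$ of $z_0$ we have
\begin{equation}\label{local}
d_H(Y,K_z)<\eps(z)/2,\qquad \norm{\wh F_z(\mu)-y}<r(z)\quad(y\in Y,\ \mu\in O_y).
\end{equation}
Cover $Z$ by countably many such neighbourhoods $U_i$, with associated sets $Y_i$ and $O_{i,y}$. Take a locally finite cover of $Z$ by closed sets $Z_i\subset U_i$, for instance the supports of a subordinate partition of unity. The set $I(z)=\{i:z\in Z_i\}$ is finite and non-empty, and $I(z')\subset I(z)$ for all $z'$ near $z$. There are countably many pairs $(i,y)$, so we can successively choose ergodic measures $\mu_{i,y}\in O_{i,y}$ which are all distinct.

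Let $\Gamma(z)$ be the set of $G\in\CC$ such that:
\begin{enumerate}
\item[(i)] $\norm{G-F_z}_\infty<r(z)$;
\item[(ii)] $\max_{\mu\in\M}\dist(\wh G(\mu),K_z)<\eps(z)$;
\item[(iii)] $\norm{\wh G(\mu_{i,y})-y}<\eps(z)/2$ for all $i\in I(z)$ and $y\in Y_i$.
\end{enumerate}
This set is convex. It is non-empty by \eqref{local} and Lemma \ref{interp}, applied to $F_z$, $r(z)$ and $L=K_z+\frac{\eps(z)}2D$. By (ii), (iii) and \eqref{local}, every $G\in\Gamma(z)$ satisfies $d_H(R(G),K_z)<\eps(z)$.

It remains to select from $\Gamma$ continuously, which we do by Browder's argument \cite{Br}. For fixed $G$ the set $\Omega_G=\{z:G\in\Gamma(z)\}$ is open, because the inequalities are strict and $I(z')\subset I(z)$ near $z$. These sets cover $Z$. Let $(\rho_G)_{G\in\CC}$ be a locally finite partition of unity subordinate to them. Then $G_z=\sum_G\rho_G(z)\,G$ is continuous in $z$, and $G_z\in\Gamma(z)$ by convexity.
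\end{proof}

Successive approximation now gives exact solutions.

\begin{prop}\label{lift}
Condition \eqref{m2} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
For $z=(F,K)$ put $\Delta(z)=d_H(R(F),K)$. Let $Z=\{\Delta>0\}$, an open subset of the separable metric space $\CC\times\CB$. Set $\eps_n=2^{-n-1}\eta\Delta$ for $n\geq1$, and $G^0_z=F$. Define $G^n$ on $Z$ by applying Lemma \ref{approx} to $z\mapsto G^{n-1}_z$, $z\mapsto K$ and $\eps_n$. Then $\norm{G_z^1-F}_\infty<\Delta(z)+\eps_1(z)$, and for $n\geq1$,
$$
d_H(R(G^n_z),K)<\eps_n(z),\qquad\norm{G^{n+1}_z-G^n_z}_\infty<\eps_n(z)+\eps_{n+1}(z).
$$
So $G^n$ converges locally uniformly on $Z$ to a continuous map $\Lambda$. We have $R(\Lambda(z))=K$ by \eqref{lip}, and
$$
\norm{\Lambda(z)-F}_\infty\leq\Delta(z)+2\sum_{n\geq1}\eps_n(z)=(1+\eta)\Delta(z).
$$
Outside $Z$ put $\Lambda(F,K)=F$. The last estimate shows that $\Lambda$ is continuous at those points too.
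\end{proof}

To trivialize $R$, we first trivialize it after multiplying by a Banach space. The argument is a version with parameters of the one behind Toru\'nczyk's factor theorem \cite{T}. Let $W$ be the separable Banach space of sequences $w=(w_n)_{n\geq1}$ in $\CC$ with
$$
\norm w_W=\sum_{n\geq1}2^n\norm{w_n}_\infty<\infty .
$$

\begin{prop}\label{stable}
There is a homeomorphism $\Psi:\CC\times W\to\CB\times W$ whose first coordinate at $(F,t)$ is $R(F)$.
\end{prop}

\begin{proof}
Take $\Lambda$ from Proposition \ref{lift} with $\eta=1$. Write $\tau_N(w)=\sum_{n\geq N}2^n\norm{w_n}_\infty$. Given $(F,t)$, put $K=R(F)$ and $u_n=F+t_n$, and define $\Psi(F,t)=(K,s)$ by
\begin{equation}\label{rec}
s_1=u_1,\qquad s_{n+1}=u_{n+1}-\Lambda(u_n,K).
\end{equation}
Since $d_H(R(u_n),K)\leq\norm{t_n}_\infty$, we have $\norm{s_{n+1}}_\infty\leq\norm{t_{n+1}}_\infty+3\norm{t_n}_\infty$. Hence
\begin{equation}\label{tail1}
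\tau_{N+1}(s)\leq7\,\tau_N(t)\qquad(N\geq1),
\end{equation}
and in particular $s\in W$.

Conversely, let $(K,s)\in\CB\times W$. Then \eqref{rec} determines a sequence $(u_n)$ recursively. For $n\geq2$ we have $R(u_n-s_n)=K$, so
$$
d_H(R(u_n),K)\leq\norm{s_n}_\infty,\qquad\norm{u_{n+1}-u_n}_\infty\leq\norm{s_{n+1}}_\infty+2\norm{s_n}_\infty .
$$
Therefore $u_n$ converges to a potential $F$ with $R(F)=K$, and $t_n=u_n-F$ satisfies
\begin{equation}\label{speed}
\norm{t_n}_\infty\leq3\sum_{k\geq n}\norm{s_k}_\infty\leq3\cdot2^{-n}\norm s_W\qquad(n\geq2).
\end{equation}
Multiplying the first inequality by $2^n$ and summing gives
\begin{equation}\label{tail2}
\tau_N(t)\leq6\,\tau_N(s)\qquad(N\geq2).
\end{equation}
Thus $t\in W$ and $\Psi(F,t)=(K,s)$. This preimage is unique, since $(K,s)$ determines $(u_n)$ and necessarily $F=\lim u_n$. So $\Psi$ is a bijection.

The body $K$ and each $s_n$ are continuous functions of $(F,t)$. Each $u_n$ is a continuous function of $(K,s)$. By \eqref{speed} the convergence $u_n\to F$ is locally uniform, so $F$ and each $t_n$ are also continuous functions of $(K,s)$. Finally, a coordinatewise convergent sequence in $W$ converges in norm if and only if its tails $\tau_N$ tend to $0$ uniformly as $N\to\infty$. Hence \eqref{tail1} and \eqref{tail2} show that $\Psi$ and $\Psi^{-1}$ are continuous.
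\end{proof}

The extra factor can be absorbed by the potentials all of whose integrals vanish. We use two classical results, both proved in \cite{BP}. By the Bartle--Graves theorem, a bounded linear surjection between Banach spaces has a continuous right inverse. By Kadec's theorem, all separable infinite-dimensional Banach spaces are homeomorphic.

\begin{lemma}\label{absorb}
There is a homeomorphism $\CC\to\CC\times W$, $F\mapsto(F',w)$, such that $R(F')=R(F)$.
\end{lemma}

\begin{proof}
We claim that the closed subspace $\mathcal N=\{F\in\CC:\wh F=0\}$ is infinite-dimensional. Otherwise the operator $f\mapsto f\circ T-f$ on $C(X)$ has finite rank, and so does its adjoint. Then the measures $\delta_{Tx}-\delta_x$, $x\in X$, span a finite-dimensional space, so they are all supported in one finite set. Thus all but finitely many points of $X$ are fixed. It follows that $\E$ is the union of $\{\delta_x:Tx=x\}$ and a finite set, so it is closed. Being dense, it equals $\M$. This is impossible, since $\M$ contains a non-degenerate segment.

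Let $q:\CC\to\CC/\mathcal N$ be the quotient map and $\sigma$ a continuous right inverse. The map $F\mapsto(qF,F-\sigma qF)$ is a homeomorphism from $\CC$ to $(\CC/\mathcal N)\times\mathcal N$, and $R(F)$ depends only on $qF$. By Kadec's theorem $\mathcal N$ is homeomorphic to $\mathcal N\times W$. We obtain homeomorphisms
$$
\CC\cong(\CC/\mathcal N)\times\mathcal N\cong(\CC/\mathcal N)\times\mathcal N\times W\cong\CC\times W
$$
which preserve the class modulo $\mathcal N$.
\end{proof}

We now drop the standing assumption and prove the converse. We use Jenkinson's theorem \cite{Je}: if $\mathcal E\subset\E$ is non-empty and closed in $\M$, then the closed convex hull of $\mathcal E$ is exactly the set of maximizing measures of some $f\in C(X)$.

\begin{prop}\label{converse}
If $d\geq2$ and $\E$ is not dense in $\M$, then there is a non-empty open set of potentials whose rotation sets are not strictly convex.
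\end{prop}

\begin{proof}
Let $E$ be the closure of $\E$. If $E$ contained the midpoint of every pair of ergodic measures, it would be convex, hence equal to $\M$ by the Krein--Milman theorem. So there are ergodic $\mu_0\neq\mu_1$ with $m=\frac12(\mu_0+\mu_1)\notin E$.

By Jenkinson's theorem there is $f\in C(X)$ with $\wh f\leq0$ and $\wh f^{-1}(0)=[\mu_0,\mu_1]$. Take $g\in C(X)$ with $\wh g(\mu_0)=-1$ and $\wh g(\mu_1)=1$. Then $m$ is the only invariant measure at which $\wh f\geq0$ and $\wh g=0$. By compactness there is $\delta\in(0,1)$ such that no $\nu\in E$ satisfies
\begin{equation}\label{forbidden}
\wh f(\nu)\geq-2\delta\quad\text{and}\quad|\wh g(\nu)|\leq\delta .
\end{equation}
Let $\norm{G-(f,g,0,\dots,0)}_\infty<\delta$. The second coordinate of $\wh G$ vanishes somewhere on $[\mu_0,\mu_1]$, and the first is larger than $-\delta$ there. Choose $v\in R(G)$ maximizing $v_1$ subject to $v_2=0$. Then $v\in\partial R(G)$ and $v_1>-\delta$. Every $\nu$ with $\wh G(\nu)=v$ satisfies \eqref{forbidden}, so it is not ergodic. Hence $v$ is not an extreme point of $R(G)$.
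\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{lift} gives \eqref{m1}$\Rightarrow$\eqref{m2}. Assume \eqref{m2}. If $d_H(R(F),K)<r$, then $\Lambda(F,K)\in B_r(F)$ when $\eta$ is small enough. Together with \eqref{lip} this gives \eqref{m3}, and \eqref{m3} implies \eqref{m5}.

For \eqref{m1}$\Rightarrow$\eqref{m4}, compose the homeomorphisms of Lemma \ref{absorb} and Proposition \ref{stable}, and identify $W$ with $\ell^2$ by Kadec's theorem. Projections are open, so \eqref{m4}$\Rightarrow$\eqref{m5}.

The implication \eqref{m5}$\Rightarrow$\eqref{m6} is the argument of \cite[Corollary 1.2]{PM}: a continuous open map pulls back residual sets to residual sets, and Klee's theorem applies. Baire's theorem gives \eqref{m6}$\Rightarrow$\eqref{m7}, and Proposition \ref{converse} gives \eqref{m7}$\Rightarrow$\eqref{m1}.
\end{proof}

\section{The uniqueness property}

For $k\geq1$ let
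$$
\mathcal U_k=\{F\in\CC:\diam\wh F^{-1}(v)<1/k\text{ for all }v\in\partial R(F)\}.
$$
The potentials with the uniqueness property form the set $\bigcap_k\mathcal U_k$. That this is a $G_\delta$ set is stated in \cite[Proposition 5.2]{PM}. We need the following form of that fact.

\begin{lemma}\label{open}
Each $\mathcal U_k$ is open.
\end{lemma}

\begin{proof}
Let $F_n\to F$ with $F_n\notin\mathcal U_k$. There are measures $\mu_n,\nu_n$ at distance at least $1/k$ and unit vectors $u_n$ such that $\wh F_n(\mu_n)=\wh F_n(\nu_n)$ and $\mu_n$ maximizes $u_n\cdot\wh F_n$. These conditions pass to the limit along a subsequence, so $F\notin\mathcal U_k$.
\end{proof}

For density we use a theorem of Lazar and Lindenstrauss \cite[Theorem 5.2 and its Corollary]{LL}: every metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices with surjective affine bonding maps. By ergodic decomposition, it applies to $\M$.

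\begin{lemma}\label{partition}
Let $S$ be a Choquet simplex with a compatible metric, let $a:S\to\R^d$ be continuous and affine, and let $\delta>0$. There are points $s_1,\dots,s_n\in S$ and continuous affine functions $e_1,\dots,e_n:S\to[0,1]$ such that:
\begin{enumerate}
\item $\sum_ie_i=1$, and $e_i(s_i)=1$ for each $i$;
\item the fibres of $(e_1,\dots,e_n)$ have diameter less than $\delta$;
\item $\norm{a(s)-\sum_ie_i(s)\,a(s_i)}<\delta$ for all $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections of $S$ to the terms of the inverse limit are surjective. By compactness, the diameters of their fibres tend to $0$ uniformly. Choose a projection $\pi$ whose fibres, and their images under $a$, have diameter less than $\delta$. Let $e_i(s)$ be the barycentric coordinates of $\pi(s)$, and let $s_i$ be a preimage of the $i$-th vertex. Then $s$ and $\sum_ie_i(s)s_i$ lie in the same fibre, which gives (3).
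\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}(a)]
By Lemma \ref{open} it suffices to show that each $\mathcal U_k$ is dense. Let $F\in\CC$ and $0<\delta<1/k$. Apply Lemma \ref{partition} to $S=\M$ and $a=\wh F$. Choose vectors $v_i$ with $\norm{v_i-\wh F(s_i)}<\delta$ such that every subfamily with at most $d+1$ members is affinely independent. Lemma \ref{represent} gives $G$ with $\wh G=\sum_ie_iv_i$ and $\norm{G-F}_\infty<2\delta$. Note that $R(G)=\conv\{v_1,\dots,v_n\}$.

Let $v\in\partial R(G)$. A supporting hyperplane at $v$ contains at most $d$ of the $v_i$, and these are affinely independent. A convex combination of the $v_i$ that equals $v$ can only involve these vectors, so its coefficients are unique. Thus $\wh G^{-1}(v)$ is a single fibre of $(e_1,\dots,e_n)$, and $G\in\mathcal U_k$.
\end{proof}

For part (b) we need a similar partition of unity on $\partial K$. The next proof adapts the usual proof of Edwards' separation theorem; see \cite[Section II.3]{A}, and \cite{BC} for its extension to cones of functions.

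\begin{lemma}\label{boundary}
Let $K\in\CB$ have non-empty interior, and suppose that all its faces are simplices. Let $\mathcal H$ be the space of continuous real functions on $\partial K$ that are affine on every face. For each $\delta>0$ there are non-negative $e_1,\dots,e_n\in\mathcal H$ with sum $1$ and points $v_1,\dots,v_n\in K$ such that
$$
\Big\lVert v-\sum_ie_i(v)\,v_i\Big\rVert<\delta\qquad\text{for all }v\in\partial K.
$$
\end{lemma}

\begin{proof}
Call $(f,g)$ a \emph{bracket} if $f\leq g$ are continuous functions on $\partial K$, with $f$ convex and $g$ concave on every face. A bracket $(f',g')$ \emph{refines} $(f,g)$ if $f\leq f'\leq g'\leq g$. We claim that for every bracket $(f,g)$ and $\eps>0$ there is a refinement with $g'-f'<\eps$.

For $v\in K$ let $f^+(v)$ be the largest $t$ such that $(v,t)$ lies in the convex hull of the graph of $f$. This hull is compact, so $f^+$ is concave and upper semicontinuous. It is therefore the pointwise limit of a decreasing sequence of functions, each a minimum of finitely many affine majorants of $f$. If a convex combination of points of $K$ lies in a face $\Sigma$, then it involves only points of $\Sigma$. Since $f$ is convex on the simplex $\Sigma$, it follows that $f^+|_\Sigma$ is the affine function agreeing with $f$ at the vertices of $\Sigma$. Symmetrically, $g$ has a lower envelope $g^-$, which interpolates $g$ affinely between the vertices of each face. In particular $f^+\leq g^-$ on $\partial K$, for every bracket.

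Let $m$ be a probability measure on $\partial K$. Choose a finite minimum $\varphi$ of affine majorants of $f$ with $\int\varphi\dd m<\int f^+\dd m+\eps/2$, and put $g'=\min(g,\varphi)$. Then $(f,g')$ is a bracket, so $(g')^-\geq f^+$ on $\partial K$. Hence there is a finite maximum $\psi$ of affine minorants of $g'$ with $\int\psi\dd m>\int f^+\dd m-\eps/2$. Put $f'=\max(f,\psi)$. Then $(f',g')$ refines $(f,g)$, and
\begin{equation}\label{small}
\int(g'-f')\dd m<\eps .
\end{equation}
The differences $g'-f'$ of all refinements form a convex subset of $C(\partial K)$. If it were disjoint from the open convex set $\{h:\max h<\eps\}$, the Hahn--Banach theorem would separate the two sets by a non-zero measure $m$. This measure is positive, since the second set is stable under subtracting non-negative functions. After normalizing $m$, we would have $\int(g'-f')\dd m\geq\eps$ for all refinements, contrary to \eqref{small}. This proves the claim.

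Refining repeatedly with $\eps\to0$, we find for each bracket $(f,g)$ a function $h\in\mathcal H$ with $f\leq h\leq g$. In particular $\mathcal H$ has the Riesz interpolation property: if $h_1,h_2\leq h_3,h_4$ in $\mathcal H$, then some $h\in\mathcal H$ lies between $\max(h_1,h_2)$ and $\min(h_3,h_4)$. For a closed subspace of $C(\partial K)$ which contains the constants and has this property, the set $S$ of positive functionals $s$ with $s(1)=1$ is a Choquet simplex in the weak-$\star$ topology \cite[Theorem II.1.8 and Corollary II.3.11]{A}. It is metrizable because $\mathcal H$ is separable.

Evaluation on the coordinate functions defines a continuous affine map $a:S\to\R^d$. An affine function that is non-negative on $K$ is non-negative on $a(S)$, so $a(S)\subset K$. Point evaluation $\iota:\partial K\to S$ is continuous and affine on faces, and $a(\iota(v))=v$. Apply Lemma \ref{partition} to $S$ and $a$. The functions $e_i\circ\iota$ and the points $v_i=a(s_i)$ are as required.
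\end{proof}

We now add coordinates to the potential that almost determine the measure, and prescribe the rotation set in the larger space. Here it matters that the constant in Theorem \ref{main} depends neither on the potential nor on the dimension.

\begin{proof}[Proof of Theorem \ref{unique}(b)]
Suppose first that a face $\Sigma$ of $K$ is not a simplex, and let $R(F)=K$. The extreme points of $\Sigma$ are affinely dependent, so some $v\in\Sigma$ is a convex combination of each of two disjoint finite sets of them. These points are extreme in $K$, so they are images of ergodic measures. The two corresponding combinations of ergodic measures are mutually singular, and both lie over $v$. Thus $F$ does not have the uniqueness property.

Now suppose that all faces are simplices. After a translation, $0$ is an interior point of $K$. The fibre $R^{-1}(K)$ is closed, and it is non-empty by Theorem \ref{main}. So it suffices to show that $\mathcal U_k\cap R^{-1}(K)$ is dense in it. Fix $F\in R^{-1}(K)$ and $\delta>0$, and choose $\lambda\in(0,1)$ with $(1-\lambda)\norm F_\infty<\delta$.

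The pairs of invariant measures at distance at least $1/k$ form a compact set, so finitely many continuous functions suffice to distinguish the two members of every such pair. Multiplying these functions by a large constant, we get $p\geq1$ and $\Phi\in C(X,\R^p)$ such that
\begin{equation}\label{separate}
\norm{\wh\Phi(\mu)-\wh\Phi(\nu)}\leq6\delta\quad\Longrightarrow\quad\dist(\mu,\nu)<1/k .
\end{equation}
Take $e_i$ and $v_i$ from Lemma \ref{boundary}, and measures $\mu_i$ with $\wh F(\mu_i)=v_i$. Define $h:\partial K\to\R^p$ and two bodies in $\R^{d+p}$ by
$$
h(v)=\sum_ie_i(v)\,\wh\Phi(\mu_i),\qquad L_0=R\big((\lambda F,\Phi)\big),\qquad L=\conv(L_0\cup\operatorname{graph}h).
$$
The point $(v,h(v))$ is within $2\delta$ of $\sum_ie_i(v)\,(\lambda v_i,\wh\Phi(\mu_i))\in L_0$. Hence $d_H(L,L_0)\leq2\delta$.

The projection of $L$ to $\R^d$ is $K$, and the only point of $L$ over $v\in\partial K$ is $(v,h(v))$. To see the latter, write $(v,y)\in L$ as a convex combination, with positive weights, of points of $L_0\cup\operatorname{graph}h$. Their projections all lie in one face containing $v$. Since $L_0$ projects onto $\lambda K$, which is in the interior of $K$, all these points belong to the graph. As $h$ is affine on the face, $y=h(v)$.

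By Theorem \ref{main}\eqref{m3} in dimension $d+p$, there is a potential $(G,\Phi')$ with rotation set $L$ at distance less than $3\delta$ from $(\lambda F,\Phi)$. Then $R(G)=K$ and $\norm{G-F}_\infty<4\delta$. If $\wh G(\mu)=\wh G(\nu)=v\in\partial K$, then $\wh{\Phi'}(\mu)=\wh{\Phi'}(\nu)=h(v)$, so $\norm{\wh\Phi(\mu)-\wh\Phi(\nu)}\leq6\delta$. By \eqref{separate} and compactness of the fibres, $G\in\mathcal U_k$.
\end{proof}

\section{Surjectivity and smoothness}

In both parts of Theorem \ref{other}, sufficiency comes from Lemma \ref{interp}.

\begin{proof}[Proof of Theorem \ref{other}(a)]
The ball $D$ has uncountably many extreme points, so it can be a rotation set only if $\E$ is uncountable.

Conversely, if $\E$ is uncountable, it has a non-empty subset $P$ without isolated points, namely its set of condensation points. Let $K\in\CB$, $r>\diam K$ and $r_n=2^{-n}r$. We construct potentials $F_n$ such that $R(F_n)\subset K$ and each point of $K$ is at distance less than $r_n$ from $\wh F_n(P)$. Let $F_0$ be a constant with value in $K$. Given $F_n$, choose a finite set $Y\subset K$ with $d_H(Y,K)<r_{n+1}/2$. Since $P$ has no isolated points, there are distinct $\mu_y\in P$, $y\in Y$, with $\norm{\wh F_n(\mu_y)-y}<r_n$. Lemma \ref{interp}, with $L=K$ and $\eps=r_{n+1}/2$, gives $F_{n+1}$ as required, with $\norm{F_{n+1}-F_n}_\infty<r_n$. The $F_n$ converge, and their limit has rotation set $K$ by \eqref{lip}.
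\end{proof}

\begin{proof}[Proof of Theorem \ref{other}(b)]
Let $\mathcal O_k$ be the set of bodies for which any two outer unit normals at a common point are at distance less than $1/k$. Its complement is closed, by passing to limits of points and normals. The smooth bodies form the set $\bigcap_k\mathcal O_k$.

Suppose that $\E$ has no isolated points. We show that the open set $R^{-1}(\mathcal O_k)$ is dense. Let $F\in\CC$ and $\delta>0$. The body $K=R(F)+\delta D$ is smooth, so for some $\eps>0$ all bodies at distance at most $4\eps$ from $K$ lie in $\mathcal O_k$. Choose finitely many $\nu_i\in\E$ and $w_j\in\delta D$ such that the convex hulls of the $\wh F(\nu_i)$ and of the $w_j$ are within $\eps$ of $R(F)$ and of $\delta D$, respectively. Choose distinct ergodic measures $\mu_{ij}$ with $\norm{\wh F(\mu_{ij})-\wh F(\nu_i)}<\eps$. Lemma \ref{interp}, applied to the zero potential, gives $H$ with
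$$
\norm H_\infty<2\delta,\qquad R(H)\subset\delta D,\qquad\norm{\wh H(\mu_{ij})-w_j}<\eps .
$$
Then $R(F+H)$ is contained in $K$ and has a point within $2\eps$ of each $\wh F(\nu_i)+w_j$. So $d_H(R(F+H),K)\leq4\eps$, and $R(F+H)\in\mathcal O_k$.

Suppose now that $\mu$ is isolated in $\E$. If $\E=\{\mu\}$, all rotation sets are points, which are not smooth. Otherwise let $M'$ be the closed convex hull of $\E\setminus\{\mu\}$. Then $\M=\conv(\{\mu\}\cup M')$, and $\mu\notin M'$ by Milman's converse to the Krein--Milman theorem. Take $f\in C(X)$ with $\wh f(\mu)=1$ and $\wh f\leq0$ on $M'$. If $\norm{G-(f,0,\dots,0)}_\infty<1/2$, then $u\cdot\wh G(\mu)>\max_{M'}u\cdot\wh G$ for $u=(1,0,\dots,0)$, and hence for all nearby unit vectors $u$. All of these are outer normals at $\wh G(\mu)$, so $R(G)$ is not smooth.
\end{proof}

\section{Directions for further research}

\subsection{Limits of the metric statement}
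By \eqref{lip}, the constant in Theorem \ref{main}\eqref{m2} cannot be smaller than $1$. The value $1$ itself can fail, even without requiring continuity.

\begin{prop}\label{sharp}
For the doubling map of the circle and any $d\geq1$, there are $F$ and $K$ such that $\norm{G-F}_\infty>d_H(R(F),K)$ whenever $R(G)=K$.
\end{prop}

\begin{proof}
For this map, the maximizing measures of a generic continuous function have full support \cite{BJ}. Choose $f$ such that this holds for both $f$ and $-f$, and write $R(f)=[\alpha,\beta]$. Let $F=(f,0,\dots,0)$ and $K=[\alpha-1,\beta+1]\times\{0\}^{d-1}$, so that $d_H(R(F),K)=1$. Suppose that $R(G)=K$ and $\norm{G-F}_\infty\leq1$, and let $h$ be the first coordinate of $G-F$. A measure for which $f+h$ has integral $\beta+1$ must be $f$-maximizing and give $h$ integral $1$. It has full support, so $h\equiv1$. The other endpoint gives $h\equiv-1$, a contradiction.
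\end{proof}

Theorem \ref{main} gives a continuous right inverse of $R$ through any prescribed potential, but the construction provides no uniform modulus of continuity.

\begin{qstn}
Under the conditions of Theorem \ref{main}, does $R$ have a Lipschitz right inverse?
\end{qstn}

\subsection{More regular potentials}
Our perturbations are small only in the uniform norm, and openness fails for Lipschitz potentials \cite[Section 5]{PM}. That obstruction does not rule out an analogue of Theorem \ref{unique}(a), so we recall the following variant of the question in \cite{PM}.

\begin{qstn}
For an expanding map and $d\geq2$, is the uniqueness property generic in the H\"older space $C^\alpha(X,\R^d)$?
\end{qstn}

\end{document}
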